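\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}

\title{Stability and periodic points in a diverge-merge network: An interval intersection approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traffic oscillations in a diverge-merge network have been explained with a one-dimensional Poincar\'e map. Jin (2013) found all periodic points of this map by solving nested min-max equations for its second and fourth iterates and then invoking Sharkovsky's theorem. In this study we prove the same theorem without expanding an iterate and without any theorem on interval dynamics. The map is an affine map $L$ truncated to an interval $I$, and it sends any interval $K$ containing the fixed point onto $I\cap L(K)$. In the non-contracting case, two uses of this identity show that the endpoints of $I\cap L(I)$ form a cycle and that every other cycle is a cycle of $L$. We also recover the stability results and the absence of chaos, bound the time needed to reach the persistent oscillation, and correct one formula for its magnitude.
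\end{abstract}

\section{Introduction}

A road network can oscillate even when its demand and route choices are constant. A basic example is the diverge-merge (DM) network, in which a road splits into two links that later rejoin. Its behavior was worked out in several stages: in \cite{jin2003}, simulations produced both damped and persistent oscillations; in \cite{jin2009}, these were explained through kinematic waves; in \cite{jin2012}, the stationary states were listed; and in \cite{jin2013}, the stability question was reduced to a Poincar\'e map $F$ in a single flux. Poincar\'e maps were later obtained from the link transmission model \cite{jin2014} and for a signalized double-ring network \cite{gan2017}.

The main result on the dynamics of $F$ is the complete list of its periodic points \cite[Theorem 4.6]{jin2013}, which tells when oscillations persist and how large they are. Its proof rests on three lemmas. Two of them solve $F^2v=v$ in different parameter ranges, and the third solves $F^4v=v$. Sharkovsky's theorem then excludes the remaining periods. We know of no other published proof, but a textbook fact shortens this one: a non-increasing map has a non-decreasing second iterate, and hence no period above two (see \cite[Section 2.3]{hk2003} and \cite{brown2013}). That shortcut replaces the third lemma and Sharkovsky's theorem. It still leaves the nested equation $F^2v=v$ to be solved.

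In this study we remove that step too, by following intervals instead of points. One identity for the image of an interval both locates the cycles and excludes all others. Two ingredients have antecedents. Appendix C of \cite{jin2013} arrives, by min-max algebra, at an expression for $F^2$ as a truncated affine map, and this is the closest earlier calculation to ours. The remark that a cycle which avoids the truncation level is a cycle of the untruncated map is familiar from truncated tent maps; see \cite{burns2011}. The map and the classification are Jin's, and our contribution is the proof, which uses none of the cited results.

Section 2 recalls the network and the map. Section 3 proves the interval identity and treats the finite-time stable cases. Section 4 covers stability and proves the classification, Theorem \ref{thm:period}. Section 5 illustrates the bifurcation, and Section 6 concludes.

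\section{The DM network and its Poincar\'e map}

Link 0 diverges into links 1 and 2, which merge into link 3. Link $i$ has capacity $C_i>0$. A proportion $\xi\in[0,1]$ of the vehicles take link 1, whose merging ratio is $\beta\in[0,1]$. As in \cite{jin2013}, link 3 is the bottleneck: $C_3\le C_0$ and $C_3<C_1+C_2$. We use the following subsets of $[0,1]$:
\begin{align*}
M&=\{\xi: C_3-C_2<\xi C_3<C_1\},\\
\Xi_1&=\{\xi:\xi C_3\ge C_1\}\cup\{\xi\in M:\xi\ge\beta\},\\
\Xi_2&=\{\xi:\xi C_3\le C_3-C_2\}\cup\{\xi\in M:\xi\le\beta\}.
\end{align*}

A disturbance at the merge runs upstream along one intermediate link and comes back along the other. The Poincar\'e map of \cite{jin2013} records the effect of one round trip:
\begin{equation}\label{pmap}
Fv=\begin{cases}
\min\{C_1,\max\{A_1,\,C_3-\frac{1-\xi}{\xi}v\}\}, & \xi\in\Xi_1,\\[4pt]
\max\{C_3-C_2,\min\{A_2',\,\frac{\xi}{1-\xi}(C_3-v)\}\}, & \xi\in\Xi_2,
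\end{cases}
\end{equation}
where
\[
A_1=\max\{C_3-(1-\xi)C_0,\;C_3-C_2,\;\beta C_3\},\qquad
A_2'=\min\{\xi C_0,\;C_1,\;\beta C_3\}.
\]
In the first line $v$ is the out-flux of link 1, and in the second $C_3-v$ is the out-flux of link 2. If $\xi=\beta\in M$, either line may be used, provided its denominator is nonzero. We allow all real $v$, which includes the physical range.

The cases of main interest have $C_3<C_0$ and $\xi$ in one of the sets
\[
\tilde\Xi_1=\{\xi\in M:\xi>\beta\},\qquad \tilde\Xi_2=\{\xi\in M:\xi<\beta\}.
\]
Both sets are taken to be empty when $C_3=C_0$. For $\xi\in\tilde\Xi_1$, the stationary state is strictly over-critical (SOC) on link 1 and strictly under-critical (SUC) on link 2. For $\xi\in\tilde\Xi_2$, the roles are reversed \cite{jin2012}.

We take \eqref{pmap} as the definition of $F$, and all our statements concern this map. For its derivation and its interpretation in the kinematic wave model, see \cite{jin2013}. Throughout, ``period'' means least period.

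\section{The Poincar\'e map as a truncated affine map}

\subsection{The image of an interval}

For $\xi\in M$, put $v^*=\xi C_3$, and define $\lambda\ge0$ and $I$ by
\[
\lambda=\frac{1-\xi}{\xi},\quad I=[A_1,C_1]\quad\text{on }\Xi_1;\qquad
\lambda=\frac{\xi}{1-\xi},\quad I=[C_3-C_2,A_2']\quad\text{on }\Xi_2.
\]
We have $C_3-C_2<v^*<C_1$ and
\begin{equation}\label{gaps}
\begin{aligned}
v^*-A_1&=\min\{(1-\xi)(C_0-C_3),\;v^*-(C_3-C_2),\;(\xi-\beta)C_3\},\\
A_2'-v^*&=\min\{\xi(C_0-C_3),\;C_1-v^*,\;(\beta-\xi)C_3\}.
\end{aligned}
\end{equation}
Hence $v^*\in I$. Moreover, $v^*$ is interior to $I$ if $\xi\in\tilde\Xi_1\cup\tilde\Xi_2$ and $\lambda>0$.

In either line of \eqref{pmap}, the term containing $v$ equals
\[
Lv=v^*-\lambda(v-v^*),
\]
and $Fv$ is the point of $I$ nearest to $Lv$. So $F$ is continuous and non-increasing, takes its values in $I$, and has two further properties:
\begin{itemize}
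\item[(a)] $Fv=Lv$ if $Lv\in I$, and otherwise $Fv$ is an endpoint of $I$;
\item[(b)] $Fv$ lies in the closed segment between $v^*$ and $Lv$, because $v^*\in I$.
\end{itemize}

\begin{lemma}\label{lem:image}
If $\xi\in M$ and $K$ is an interval containing $v^*$, then
\[
F(K)=I\cap L(K).
\]
\end{lemma}
{\em Proof}. For $v\in K$, the interval $L(K)$ contains $v^*$ and $Lv$, so by (b) it contains $Fv$. Thus $F(K)\subseteq I\cap L(K)$. Conversely, if $v\in K$ and $Lv\in I$, then $Lv=Fv\in F(K)$ by (a). \eop

\subsection{Finite-time stable fixed points}

The next theorem covers all $\xi$ outside $\tilde\Xi_1\cup\tilde\Xi_2$ and contains \cite[Theorem 3.2]{jin2013}. It is proved in Appendix A and is not needed in Section 4.

\begin{theorem}\label{thm:fts}
For every $v$,
\[
F^2v=\begin{cases}
C_1, & \text{if }\xi C_3\ge C_1,\\
C_3-C_2, & \text{if }\xi C_3\le C_3-C_2,\\
\xi C_3, & \text{if }\xi\in M\text{ and either }\xi=\beta\text{ or }C_3=C_0.
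\end{cases}
\]
In these cases every orbit reaches the unique fixed point within two steps.
\end{theorem}

\section{Stability and periodic points in the SOC-SUC and SUC-SOC cases}

\subsection{Stability of the fixed point}

Property (b) gives
\begin{equation}\label{contract}
|Fv-v^*|\le\lambda|v-v^*|\qquad\text{for all }v.
\end{equation}
In particular, $v^*$ is a fixed point. The condition $\lambda<1$ means $\xi>\frac12$ on $\tilde\Xi_1$ and $\xi<\frac12$ on $\tilde\Xi_2$.

\begin{theorem}\label{thm:stab}
Let $\xi\in\tilde\Xi_1\cup\tilde\Xi_2$. Then $v^*$ is (i) globally asymptotically stable if $\lambda<1$; (ii) Lyapunov stable but not asymptotically stable if $\lambda=1$; and (iii) unstable if $\lambda>1$.
\end{theorem}
{\em Proof}. Iterating \eqref{contract} gives (i) and the stability in (ii). If $\lambda>0$, then $v^*$ is interior to $I$, so $F=L$ on a neighborhood of $v^*$. There each step multiplies $v-v^*$ by $-\lambda$. A small nonzero deviation therefore keeps its size if $\lambda=1$, and grows until the orbit leaves the neighborhood if $\lambda>1$. \eop

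\medskip
This is the criterion of \cite[Theorem 4.1 and Corollary 4.2]{jin2013}. The case $\lambda=1$ is called unstable there, which should be read as ``not asymptotically stable''.

\subsection{Periodic points}

We now prove the classification.

\begin{theorem}[{Jin \cite[Theorem 4.6]{jin2013}}]\label{thm:period}
Let $\xi\in\tilde\Xi_1$, and put
\[
v^-=\max\Big\{A_1,\,C_3-\frac{1-\xi}{\xi}C_1\Big\},\qquad
v^+=\min\Big\{C_1,\,C_3-\frac{1-\xi}{\xi}A_1\Big\}.
\]
The only fixed point of $F$ is $v^*=\xi C_3$. All other periodic points have period 2, and they form the set
\[
\emptyset\ \text{ if }\xi>\tfrac12,\qquad
[v^-,v^+]\setminus\{v^*\}\ \text{ if }\xi=\tfrac12,\qquad
\{v^-,v^+\}\ \text{ if }\xi<\tfrac12.
\]
For $\xi\le\frac12$ we have $v^-<v^*<v^+$, $Fv^-=v^+$, and $Fv^+=v^-$.
\end{theorem}
{\em Proof}. If $\lambda<1$, every orbit tends to $v^*$ by \eqref{contract}, so no other point is periodic.

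Let $\lambda\ge1$, and put $J=I\cap L(I)$. By the definition of $v^\pm$ we have $J=[v^-,v^+]$. The point $v^*$ is interior to $I$, hence to $L(I)$ and to $J$. Since $L^2$ is the dilation about $v^*$ by the factor $\lambda^2\ge1$, we have $L^2(I)\supseteq I$. As $L$ is injective, Lemma \ref{lem:image} gives
\begin{equation}\label{core}
F(I)=J,\qquad F(J)=I\cap L(I)\cap L^2(I)=J.
\end{equation}
A non-increasing map of $J$ onto itself exchanges the endpoints, so $\{v^-,v^+\}$ is a cycle.

Any other cycle lies in $J$, because $F^2(\mathbb R)\subseteq F(I)=J$, and it avoids $v^-$ and $v^+$. It therefore contains no endpoint of $I$, so by (a) it is a cycle of $L$. If $\lambda>1$, the only cycle of $L$ is $\{v^*\}$. If $\lambda=1$, then $L$ is the reflection about $v^*$ and $L(J)=L(I)\cap I=J$. So $F=L$ on $J$ by (a), and every point of $J\setminus\{v^*\}$ has period 2. \eop

\medskip
The argument applies without change when link 2 is the congested one.

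\begin{corollary}\label{cor:mirror}
For $\xi\in\tilde\Xi_2$, Theorem \ref{thm:period} holds with the inequalities between $\xi$ and $\frac12$ reversed and with
\[
v^-=\max\Big\{C_3-C_2,\,\frac{\xi}{1-\xi}(C_3-A_2')\Big\},\qquad
v^+=\min\Big\{A_2',\,\frac{\xi}{1-\xi}C_2\Big\}.
\]
\end{corollary}
{\em Proof}. Now $I=[C_3-C_2,A_2']$ and $L(I)=[\lambda(C_3-A_2'),\lambda C_2]$, so these $v^\pm$ are the endpoints of $J$. \eop

\medskip
In Corollary 4.7 of the arXiv version of \cite{jin2013}, the formula for $v^-$ has $A_2'$ in place of $C_3-A_2'$. This is a misprint, since $\lambda A_2'>v^*$ when $\lambda\ge1$.

Equation \eqref{core} also determines the fate of the non-periodic orbits. Recall that chaos in the sense of Li and Yorke \cite{li1975} requires pairs $u,v$ with
\begin{equation}\label{ly}
\liminf_{n\to\infty}|F^nu-F^nv|=0<\limsup_{n\to\infty}|F^nu-F^nv|.
\end{equation}

\begin{corollary}\label{cor:global}
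Let $\xi\in\tilde\Xi_1\cup\tilde\Xi_2$, and let $|I|$ be the length of $I$.
\begin{itemize}
\item[(i)] If $\lambda=1$, then $F^2v$ is periodic for every $v$.
\item[(ii)] If $\lambda>1$, then $F^{n+1}v\in\{v^-,v^+\}$ whenever $n\ge1$ and $\lambda^n|v-v^*|\ge|I|$. Thus every $v\ne v^*$ reaches this cycle in finitely many steps.
\item[(iii)] For every $\lambda$, no pair satisfies \eqref{ly}, so $F$ is not chaotic.
\end{itemize}
\end{corollary}
{\em Proof}. (i) We have $F^2v\in J$, and every point of $J$ is periodic.

(ii) Since $v^*$ is interior to $I$, the hypothesis gives $L^nv\notin I$, so $F^nv\ne L^nv$. By (a), one of $Fv,\dots,F^nv$ is an endpoint of $I$. The next iterate is then an endpoint of $F(I)=J$, by monotonicity, and the orbit stays on the cycle from then on.

(iii) By \eqref{contract}, (i), and (ii), the sequences $F^{2n}u$ and $F^{2n}v$ converge to fixed points $p$ and $q$ of $F^2$. Hence $|F^nu-F^nv|$ tends to $|p-q|$ along even $n$ and to $|Fp-Fq|$ along odd $n$. These limits are both zero or both positive, because $Fp=Fq$ implies $p=F^2p=F^2q=q$. \eop

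\medskip
Part (iii) recovers \cite[Corollary 4.8]{jin2013}.

\section{Bifurcation in the route choice proportion}

We illustrate the method on the network of \cite[Section 5]{jin2013}, where $(C_0,C_1,C_2,C_3)=(3,1.5,2,2.5)$ and $\beta=0.3$. Here $\tilde\Xi_2=(0.2,0.3)$ and $\tilde\Xi_1=(0.3,0.6)$.
\begin{enumerate}
\item For $\xi\in[0,0.2]\cup\{0.3\}\cup[0.6,1]$, the fixed point is reached within two steps, by Theorem \ref{thm:fts}.
\item For $\xi\in(0.2,0.3)\cup(0.5,0.6)$, we have $\lambda<1$, and all orbits converge to $2.5\xi$.
\item For $\xi=0.5$, we have $I=L(I)=[1,1.5]$. Every point of this interval except $1.25$ has period 2.
\item For $\xi\in(0.3,0.5)$, every orbit that does not start at $2.5\xi$ lands on the endpoints of $I\cap L(I)$. At $\xi=0.4$, for instance, $I=[0.75,1.5]$ and $L(I)=[0.25,1.375]$. The cycle is $\{0.75,1.375\}$, in agreement with \cite{jin2013}.
\end{enumerate}
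At $\xi=0.5$ the slope at the fixed point crosses $-1$, and a whole interval is filled with cycles of period 2. In the theory of piecewise smooth maps this is known as a degenerate flip bifurcation \cite{sushko2010}.

\section{Conclusion}

We have reproved Jin's classification of the periodic points of the DM Poincar\'e map, including the explicit oscillation magnitudes and the borderline case $\xi=\frac12$. The three lemmas of the original proof and its appeal to Sharkovsky's theorem are replaced by the identity $F(K)=I\cap L(K)$ and the inclusion $L^2(I)\supseteq I$.

The proof also explains the formulas for $v^\pm$. The junctions confine the flux to $I$, and an untruncated round trip would carry this range to $L(I)$. When disturbances grow, the flux ends up alternating between the two ends of the overlap. It would be interesting to know whether a similar description exists for networks with several interacting loops, whose Poincar\'e maps have more than one variable.

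\section*{Appendix A. Proof of Theorem \ref{thm:fts}}

{\em Proof}. Write $w=Fv$.
\begin{enumerate}
\item If $\xi C_3\ge C_1$, then $w\le C_1\le\xi C_3$. Hence $C_3-\frac{1-\xi}{\xi}w\ge\xi C_3\ge C_1$, and $Fw=C_1$.
\item If $\xi C_3\le C_3-C_2$, then $w\ge C_3-C_2\ge\xi C_3$. Hence $\frac{\xi}{1-\xi}(C_3-w)\le\xi C_3\le C_3-C_2$, and $Fw=C_3-C_2$.
\item If $\xi\in M$ and either $\xi=\beta$ or $C_3=C_0$, then $v^*$ is an endpoint of $I$ by \eqref{gaps}. Thus $I$ and $L(I)$ lie on opposite sides of $v^*$ and meet only there. Lemma \ref{lem:image} gives $F(I)=\{v^*\}$, so $Fw=v^*$.
\end{enumerate}
Finally, if $F^2$ has the constant value $c$, then $Fc=F^2(Fv)=c$, and every fixed point of $F$ equals $c$. \eop

\end{document}
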